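# Strong clonal interference synchronises selective sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the speed of adaptation of an asexual population in which many beneficial mutations of random effect compete in every selective sweep. Let mutations arrive at rate $\lambda/\log N$ per generation in a population of size $N$, with effects whose law lies in the Gumbel or Weibull domain of attraction. Let $b_\lambda$ be the largest effect that typically appears within its own sweep time. For the Poissonian system of interacting trajectories (PIT), which is the large-population limit at fixed $\lambda$, we prove that the speed is asymptotic to $b_\lambda^2$ as $\lambda\to\infty$. For the Moran model itself we prove that the long-run speed per generation is asymptotic to $b_{\lambda_N}^2/\log N$. This holds in a range of rates $\lambda_N\to\infty$ which, for exponential effects, includes a constant number of mutations per generation. For continuous effect distributions the Gerrish–Lenski heuristic is therefore asymptotically exact, while its later refinement and the ansatz of a steadily moving wave both give half of the true speed. The reason is that the population synchronises: its fitness follows a regular staircase, because every pattern of interleaved sweeps is unstable.

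## 1. Introduction

Without recombination, beneficial mutations that arise in different lineages cannot be combined, and most of them are lost. The basic quantitative question about this *clonal interference* is how fast the population adapts. Gerrish and Lenski [8] proposed an approximate answer for mutations of random effect.

Hermann, González Casanova, Soares dos Santos, Tóbiás and Wakolbinger [10] gave the problem a rigorous form. They derived the PIT as a scaling limit of the Moran model and proved that it has a speed of adaptation. They computed this speed when all effects are equal, and left the case of random effects open. Here we find the speed for random effects when interference is strong, both in the PIT and in the Moran model.

**Heuristics and scaling regime.** Measure time in units of $\log N$ generations, and the size of a clone by its logarithm to base $N$. A clone then rises with a slope equal to its fitness advantage, and it becomes resident on reaching height 1. When $\lambda$ is large, only mutations of effect close to $b=b_\lambda$ matter, and these are available almost immediately on every new resident.

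This does not determine the speed. Suppose that the resident fitness rises in steps of size $b/k$, each lasting a time $t_0$. A mutant born at the start of a step has advantages $b,\,b(k-1)/k,\dots,b/k$ during the next $k$ steps. It reaches height 1 on schedule if $t_0b(k+1)/2=1$. So for every $k\ge1$ the limiting dynamics has a periodic solution with $k$ interleaved lineages and speed

$$\frac{k+1}{2k}\,b^2 .$$

The case $k=1$ is a staircase of speed $b^2$. The limit $k\to\infty$ is a steady wave of speed $b^2/2$. There are also solutions with unequal steps, and with random effects the steps can drift from one pattern to another. One has to find out where the population spends its time.

The answer comes from an instability. If two successive residents differ in fitness by $\delta<b$, then delaying the child of the fitter one by $u$ delays that child's takeover by $ub/\delta$. For $k\ge2$ the randomness of the mutation times is amplified until a lineage is lost. We show that this happens much faster than new lineages split off.

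**Main results.** Theorem 2.1 states that the speed of the PIT is asymptotic to $b_\lambda^2$. Theorem 2.2 gives the corresponding result for the Moran model. There time tends to infinity first, and then the population size and $\lambda$ tend to infinity together. Theorem 2.3 states that in both models the fitness follows the staircase at almost all times. Corollary 2.4 compares the speed with the two heuristics discussed in [10].

**Related work.** The closest rigorous result is [10, Proposition 2.11]. For bounded effects it identifies the staircase as the limit of the PIT as $\lambda\to\infty$, at a fixed time and from a monomorphic start. This does not control the speed, since the system has time to leave the staircase when $t\to\infty$ first. Friedl, Nemkin and Tóbiás [7] give a fast algorithm for simulating the PIT and record that a formula for its speed was known only for equal effects. We use the representation of the PIT by straight lines described in [7], where it is attributed to a version of [10].

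Wilke [14] evaluated the Gerrish–Lenski heuristic for large populations, and Baake et al. [1] refined it; see [12] for a review. Travelling-wave theories [3, 6, 9] largely work with a mean fitness that moves at constant speed, although Desai and Fisher [3] also consider abrupt shifts. Fisher [6] stresses that the leading edge of the wave is unstable, an idea related to the mechanism above. These theories are aimed mainly at mutation rates higher than ours.

Rigorous work on the speed at higher mutation rates includes [4, 11, 13, 15], and a single sweep is analysed on the logarithmic scale in [2]. In all of these the beneficial mutations have one fixed effect. To our knowledge, the results below are the first sharp asymptotics for the speed under clonal interference with random effects in the regime of [8].

**Structure of the paper.** Section 2 defines the models and states the results. Section 3 contains the main argument, a synchronisation result for systems of lines that tolerates small errors. It is applied to the PIT in Section 4 and to the Moran model in Section 5. Section 6 treats the heuristics, and Section 7 lists what remains open. Two auxiliary lemmas are proved in the appendices.

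## 2. Model and main results

### 2.1. The PIT and the Moran model

Let $\gamma$ be a probability law on $(0,\infty)$ with finite mean. Write $\bar\gamma(a)=\gamma([a,\infty))$, and let $a_+\le\infty$ be the right endpoint of $\gamma$.

To define the PIT$(\lambda,\gamma)$, let $(T_i,A_i)_{i\ge1}$ be a Poisson process with intensity $\lambda\,dt\,\frac{a}{1+a}\gamma(da)$. Its points are the *contenders*, the mutations that survive genetic drift. Put $T_0=0$ and $\ell_0\equiv0$, and define recursively

$$\ell_i(t)=\Gamma(T_i)-1+\big(F(T_i)+A_i\big)(t-T_i),\qquad \Gamma(t)=\max_{T_i\le t}\ell_i(t),$$

where $F$ is the right derivative of $\Gamma$. The trajectory of type $i$ is $(1+\ell_i-\Gamma)^+$. The line attaining the maximum is the *resident*, and $F$ is the resident fitness. By [10, Theorem 2.8], $F(t)/t$ converges almost surely to a constant $\bar v(\lambda)\in(0,\infty)$.

The Moran model is that of [10]. There are $N$ individuals with fitnesses $x_1,\dots,x_N$. Individual $i$ replaces individual $j$ by a copy of itself at rate $(1+(x_i-x_j)^+)/N$. At total rate $\mu_N$, a uniformly chosen individual mutates and adds an independent $\gamma$-distributed amount to its fitness. Let $\overline F^N(t)$ be the mean fitness at time $t$. The almost sure limit

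$$v_N=\lim_{t\to\infty}\overline F^N(t)/t$$

exists and does not depend on the initial state (Lemma 5.1). We put $\lambda_N=\mu_N\log N$.

### 2.2. Speed of adaptation under strong interference

Throughout, $\gamma$ is fixed and satisfies one of the following two conditions.

**(G)** As $a\uparrow a_+$ we have $\bar\gamma(a)\to0$ and $\bar\gamma(a)\sim c\exp\big(-\int_{a_0}^a dx/e(x)\big)$. Here $c>0$, and $e>0$ is absolutely continuous with $e'(a)\to0$.

**(W)** $a_+<\infty$, and $\bar\gamma(a_+-2x)\le C\bar\gamma(a_+-x)$ for all small $x>0$.

Condition (G) describes the Gumbel domain of attraction [5, Theorem 3.3.26]. Condition (W) covers the Weibull domain and all laws with an atom at $a_+$. In both cases $\gamma$ has moments of all orders. We say that $\gamma$ satisfies **(G+)** if (G) holds and $e(a)/a\ge(\log\bar\gamma(a))^{-2}$ near $a_+$. Exponential, gamma, half-normal, stretched exponential and lognormal laws satisfy (G+).

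Define

$$b_\lambda=\sup\{a>0:\lambda\bar\gamma(a)\ge a\}.$$

**Theorem 2.1** (Speed of the PIT). *As $\lambda\to\infty$, $\ \bar v(\lambda)\sim b_\lambda^2$.*

**Theorem 2.2** (Speed of the Moran model). *Let $c_*=10^{-4}$ and $\lambda_N\to\infty$. Assume either that $\lambda_N\le(\log N)^{c_*}$, or that $\gamma$ satisfies (G+) and $\lambda_N\le\exp((\log N)^{c_*})$. Then*

$$v_N\sim\frac{b_{\lambda_N}^2}{\log N}.$$

For bounded effects, Theorem 2.1 gives $\bar v(\lambda)\to a_+^2$. For exponential effects with mean $s$, the case considered in [8], Theorem 2.2 reads

$$v_N\sim\frac{s^2\log^2(\mu_N\log N)}{\log N}.$$

In particular $v_N\sim s^2(\log\log N)^2/\log N$ when $\mu_N$ is constant. We have not optimised $c_*$.

To measure the distance of a function $\Psi$ from a unit staircase near time $t$, put

$$D_K(\Psi,t)=\inf_{0\le\phi\le1}\int_0^K\big|\Psi(t+r)-\Psi(t)-\lfloor r+\phi\rfloor\big|\,dr .$$

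**Theorem 2.3** (Synchronisation). *Let $\Psi(t)=F(t/b_\lambda)/b_\lambda$ in the PIT. For all $K,\delta>0$,*

$$\lim_{\lambda\to\infty}\ \limsup_{u\to\infty}\ \frac1u\int_0^u\mathbb P\big(D_K(\Psi,t)>\delta\big)\,dt=0 .$$

*Under the assumptions of Theorem 2.2, the same holds as $N\to\infty$ for $\Psi(t)=\overline F^N(t\log N/b_{\lambda_N})/b_{\lambda_N}$.*

Let $\bar v_{\rm GL}$ and $\bar v_{\rm rGL}$ be the Gerrish–Lenski prediction and its refinement from [1], as formulated in [10, Section 6.2]. We recall them in Section 6.

**Corollary 2.4.** *If $\gamma$ has no atoms, then $\bar v\sim\bar v_{\rm GL}\sim2\,\bar v_{\rm rGL}$ as $\lambda\to\infty$.*

### 2.3. Rescaling

The proofs use $\gamma$ only through its moments and the following lemma, which is proved in Appendix A.

**Lemma 2.5.** *For large $\lambda$ there are $b=b(\lambda)$, bounded away from $0$, and $\sigma=\sigma(\lambda)\to0$ with the following properties. Put*

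$$\varepsilon=\sigma^{0.999},\qquad \nu(B)=\frac\lambda b\,\gamma(bB),\qquad \nu^*(da)=\frac{ba}{1+ba}\,\nu(da).$$

*Then*

$$\nu^*([1,\infty))\ge\sigma^{-1.001},\qquad \nu([1-4\sigma,\infty))\le\sigma^{-1.002},\qquad \int_{(1+\varepsilon,\infty)}a\,\nu(da)\le\sigma^{20}.\tag{2.1}$$

*Moreover $b\le b_\lambda\le(1+2\varepsilon)b$ and $1/\sigma\le C\lambda$. Under (G+), $1/\sigma\le C(\log\lambda)^2$.*

From now on fitness is measured in units of $b$. Time is measured in units of $1/b$ in the PIT and of $(\log N)/b$ generations in the Moran model. Mutations then arrive with intensity $dt\,\nu(da)$, and contenders with intensity $dt\,\nu^*(da)$. We must show that the rescaled speed tends to 1.

A mutation is a *candidate* if its effect lies in $[1-4\sigma,1+\varepsilon]$, and *exceptional* if its effect exceeds $1+\varepsilon$. We write $\Sigma(t)$ for the sum of all effects up to time $t$, and $\Sigma_>(t)$ for the sum of the exceptional ones.

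## 3. Synchronisation in a system of lines

### 3.1. Setting and outline

Let $\varepsilon$ be small, and put

$$T=\varepsilon^{-2},\quad \Lambda=\varepsilon^{-1.01},\quad \theta=\varepsilon^{0.95},\quad m=\lceil\varepsilon^{-0.02}\rceil,\quad \rho=\varepsilon^{40},\quad c_0=100 .$$

All constants in this section are absolute.

Let $(T_i,a_i)_{i\ge1}$ be a Poisson process with respect to a filtration $(\mathcal H_t)$, with intensity $dt\,\nu_0(da)$. We assume that $\nu_0$ is carried by $[1-\varepsilon,1+\varepsilon]$ and has total mass between $\varepsilon^{-1.001}$ and $\varepsilon^{-1.005}$. At time $T_i$ an $\mathcal H_{T_i}$-measurable line $\ell_i$ with slope $f_i$ is born.

Put $G(t)=\max_{T_i\le t}\ell_i(t)$. The *resident* at time $t$ is the maximising line with the largest slope, and $F(t)$ is that slope. Let $\mathcal R$ be the event that the following three properties hold.

- **(R1)** If $T_i\in[c_0,T]$, then $f_i=F(T_i)+a_i$ and $|\ell_i(T_i)-G(T_i)+1|\le\rho$.
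- **(R2)** The resident at any time $t\in[c_0,T]$ was born in $[t-c_0,t]$.
- **(R3)** Every interval of length $\varepsilon$ in $[0,T]$ contains between $1$ and $\Lambda\varepsilon$ births, and any two births in $[0,T]$ are more than $\varepsilon^{15}$ apart.

By Poisson tail bounds, (R3) fails with probability at most $\varepsilon^{10}$.

Cut $[6c_0,T-6c_0]$ into *blocks* of length $2c_0m$, discarding the remainder. A block is *synchronised* if $\mathcal R$ holds and, apart from two end pieces of length at most $2c_0$, the block splits into intervals $[S_i,S_{i+1})$ such that

$$S_{i+1}-S_i=1+O(\varepsilon),\qquad F=x_i+O(\varepsilon)\text{ on }[S_i,S_{i+1}),\qquad x_{i+1}-x_i=1+O(\varepsilon).\tag{3.1}$$

**Proposition 3.1.** *If $\mathbb P(\mathcal R^c)\le\varepsilon^4$, then the expected fraction of blocks that are not synchronised is $O(\varepsilon^{0.1})$.*

The proof has three parts. A lineage of residents can split only if three lines are nearly concurrent (Section 3.2). This is rare, so lineages are also rarely lost, and most blocks contain a constant number $k$ of lineages (Section 3.3). If $k\ge2$, all of them can survive a block only if one exponential waiting time falls into a tiny interval (Section 3.4).

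### 3.2. Deterministic properties

We work on $\mathcal R$. By (R1), lines are born below $G$, so $G$ is convex on $[c_0,T]$. For a line born in this interval,

$$\ell_i(t)-G(t)=-1+e_i+\int_{T_i}^t(f_i-F(r))\,dr,\qquad |e_i|\le\rho .\tag{3.2}$$

The *parent* of line $i$ is the resident at time $T_i$. The slopes of siblings differ by at most $2\varepsilon$.

For a resident $j$, let $R_j$ be the start of its residency and $d_j$ its duration. Let $j^-$ and $j^+$ be the previous and the next resident. We consider residents that start in $I=[3c_0,T-3c_0]$. By (R2) and (R3), only $O(\Lambda)$ residents start in any interval of bounded length.

**Lemma 3.2.**

*(a) A resident starts at least $3/4$ after its birth, and $F(t+\frac12)\le F(t)+2$ for $2c_0\le t\le T-\frac12$.*

*(b) Residents are born in the order in which they become resident.*

*(c) Let $j$ be resident at some time in $[2c_0,T]$, let $y\in[\varepsilon,\frac1{10}]$, and let $s\ge c_0$ satisfy $F(s)\ge f_j-1-y$. Then $T_j\le s+C_1y$, where $C_1=4c_0+2$.*

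*Proof.* (a) The integrand in (3.2) is at most $1+\varepsilon$. This gives the first claim, and the second follows from it and (R1).

(b) Suppose that $T_i<T_j$ and $f_i\ge f_j$. Then $f_i-F\ge\frac12$ on $[T_i,T_j]$, so $\ell_i(T_j)-\ell_j(T_j)\ge\frac12\varepsilon^{15}-2\rho>0$. Hence $j$ never becomes resident. Since the slopes of successive residents increase, (b) follows.

(c) Assume that $T_j>s+\varepsilon$, and take a line $i$ born in $[s,s+\varepsilon]$. Then $f_i\ge f_j-y-\varepsilon$, and $f_i-F\ge\frac12$ on $[T_i,T_j]$. Let $t\le T_j+c_0$ be a time at which $j$ is resident. By (3.2),

$$0\ge\ell_i(t)-\ell_j(t)\ge\tfrac12(T_j-s-\varepsilon)-2\rho-c_0(y+\varepsilon).$$

This gives the claim. ∎

By (b), the resident children of a given parent $p$ are consecutive residents. By (c), they are born by time $R_p+C_1\varepsilon$. Hence their residencies end by time $R_p+c_0+1$.

We call a resident $j$

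- *eldest* if $j$ and $j^-$ have different parents;
- *fertile* if it has a resident child;
- *$y$-crowded* if $d_j\le y$ and $f_{j^+}-f_j\le y$.

**Lemma 3.3.** *Let $j$ be fertile, and suppose that neither $j$ nor $j^-$ is $\theta$-crowded. Then*

$$f_j-f_{j^-}\ge\frac{\theta}{2C_1}\qquad\text{and}\qquad d_j>\frac\theta5 .$$

*In particular $j$ is eldest.*

*Proof.* Let $c$ be a resident child of $j$.

Suppose that $f_j-f_{j^-}<\theta/(2C_1)$. Then $d_{j^-}>\theta$. Apply Lemma 3.2(c) to $c$, with $s=R_{j^-}$ and $y=f_j-f_{j^-}+\varepsilon$. It gives $T_c<R_{j^-}+\theta<R_j$, which is impossible for a child of $j$.

Suppose that $d_j\le\theta/5$. Then $f_{j^+}>f_j+\theta$. A line $i$ born in $[R_{j^+},R_{j^+}+\varepsilon]$ has $f_i\ge f_c+\theta-2\varepsilon$. By (3.2), $\ell_c(T_i)-\ell_i(T_i)\le\theta/4$. Since $R_c\ge T_i+\frac12$, we get $\ell_i(R_c)>\ell_c(R_c)$, a contradiction.

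The last claim holds because $\theta/(2C_1)>2\varepsilon$. ∎

### 3.3. Lineages are rarely created or lost

A *defect* is a resident starting in $I$ that is $\theta$-crowded, or that is eldest but not fertile.

**Lemma 3.4.** *The expected number of defects on $\mathcal R$ is $O(T\varepsilon^{0.15})$.*

*Proof.* Let $n$ be the number of lines that are resident at some time in $[c_0,T]$. Fix $y\in[\varepsilon,\frac1{40}]$, and let $n_y$ be the number of $y$-crowded residents starting in $I$. We first show that

$$\mathbb E[n_y;\mathcal R]\le C\Lambda^2y^3\,\mathbb E[n].\tag{3.3}$$

For a line $j$, let $\hat R_j$ be the first time after $T_j$ at which $\ell_j$ reaches the maximum of the lines born before it. This time is known at $T_j$. On $\mathcal R$ it equals $R_j$ if $j$ becomes resident, by Lemma 3.2(b).

For a resident $p$, let $s_p$ be the first time after $c_0$ at which $F\ge f_p-3y$. Let $\mathcal J_p$ consist of the first $\lceil5C_1\Lambda y\rceil$ lines born from time $s_p$ on. Call a point $(t,a)$ with $t\in[c_0,T]$ *dangerous* if, with $p$ the resident just before $t$, some $j\in\mathcal J_p$ born before $t$ has $\hat R_j<\infty$ and

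$$\big|\ell_p(\hat R_j)-1+a(\hat R_j-t)-\ell_j(\hat R_j)\big|\le2y^2 .$$

The set of dangerous points is predictable. For fixed $p$, $j$ and $a$, the inequality confines $t$ to an interval of length at most $5y^2$. By the compensation formula, the expected number of births at dangerous points is at most $C\Lambda^2y^3\,\mathbb E[n]$.

Now let $j$ be $y$-crowded, on $\mathcal R$, and let $p$ be the parent of $j^+$. Then

$$f_p+1-\varepsilon-y\le f_j\le f_p+1+\varepsilon .$$

The first inequality gives $T_j\ge s_p$. The second, with Lemma 3.2(c), gives $T_j\le s_p+4C_1y$. So $j\in\mathcal J_p$ by (R3). The line $j^+$ is born after $j$, and $0\le\ell_j(R_j)-\ell_{j^+}(R_j)\le y^2$. By (R1), the birth of $j^+$ is therefore dangerous. This proves (3.3).

A resident that is not $y$-crowded either lasts longer than $y$ or is followed by a jump of $F$ larger than $y$. By Lemma 3.2(a), $n\le n_y+CT/y+C\Lambda$ on $\mathcal R$. By the Cauchy–Schwarz inequality, $\mathbb E[n;\mathcal R^c]\le2\Lambda T\varepsilon^2\le T$. Taking $y$ to be a small multiple of $\Lambda^{-2/3}$ in (3.3), we obtain

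$$\mathbb E[n]\le CT\Lambda^{2/3}.$$

Taking $y=\theta$ now gives $\mathbb E[n_\theta;\mathcal R]\le CT\Lambda^{8/3}\theta^3\le CT\varepsilon^{0.15}$.

Finally, sending a fertile resident to its eldest child is a bijection onto the eldest residents, and it moves starting times by at most $c_0+1$. So the numbers of fertile and of eldest residents starting in $I$ differ by $O(\Lambda)$. By Lemma 3.3, at most $2n_\theta+1$ fertile residents are not eldest. Hence at most $2n_\theta+O(\Lambda)$ eldest residents are not fertile. ∎

A block is *calm* if $\mathcal R$ holds and no defect starts within distance $3c_0$ of it. In a calm block, and for a time $2c_0$ on either side, the fertile residents are exactly the eldest ones. We call them *leaders*.

Number the leaders consecutively, so that leader $0$ is the first to start in the block. Let $S_i$ be the start and $x_i$ the slope of leader $i$, and put $\delta_i=x_{i+1}-x_i$. The map from a leader to its eldest child is an increasing bijection, so it has the form $i\mapsto i+k$ for some $k\ge1$. This $k$ is the number of lineages, and $k=O(\Lambda)$. We record four facts.

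- The residents during $[S_{i+k},S_{i+k+1})$ are exactly the resident children of leader $i$.
- We have $x_i\le F\le x_i+2\varepsilon$ on $[S_i,S_{i+1})$, and $\delta_i\ge\theta/(2C_1)$.
- The effect $\alpha_i=x_{i+k}-x_i$ lies in $[1-\varepsilon,1+\varepsilon]$.
- We have $S_{i+k}-S_i\le c_0+1$, so the block contains $S_0,\dots,S_{(m+1)k}$.

Leader $i+k$ is born at time $S_i+O(\varepsilon)$. Evaluating (3.2) for it at time $S_{i+k}$ gives

$$\sum_{j=i}^{i+k-1}(x_{i+k}-x_j)(S_{j+1}-S_j)=\sum_{j=i}^{i+k-1}\delta_j\,(S_{j+1}-S_i)=1+O(\varepsilon),\tag{3.4}$$

where the first equality is summation by parts. If $k=1$, this yields (3.1). So a calm block with $k=1$ is synchronised.

### 3.4. Interleaved lineages are unstable

In a calm block, let $V_i$ be the first birth time after $S_i$, and put

$$U_i=V_i-S_i,\qquad \omega_i=\{(T_l-V_i,a_l):V_i\le T_l\le V_i+\theta/10\}.$$

Leader $i$ is resident for longer than $\theta/5$. So all points of $\omega_i$ are children of leader $i$, and they include all its resident children. If $t\mapsto x_it-c_i$ is the line of leader $i$, then by (R1) the line of the child $(u,a)\in\omega_i$ is

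$$x_it-c_i-1+a(t-V_i-u)+O(\rho).\tag{3.5}$$

With $\chi_i(s)=\max_{(u,a)\in\omega_i}a(s-u)$, it follows that

$$G(t)=x_it-c_i-1+\chi_i(t-V_i)+O(\rho),\qquad S_{i+k}\le t\le S_{i+k+1}.\tag{3.6}$$

The next lemma compares two realisations of the system. Quantities belonging to the second carry a prime.

**Lemma 3.5.** *Consider two realisations in which a given block is calm, with $k\ge2$ in the first. Suppose that they coincide up to time $S_0=S_0'$, that $\omega_i=\omega_i'$ for $0\le i\le mk$, and that $U_i=U_i'$ for $1\le i\le mk$. Then $|U_0-U_0'|\le\varepsilon^{10}$.*

*Proof.* Leader $-k$ is the parent of leader $0$, so both realisations have the same $k$. Let $G^0$ be the maximum of the lines born before $S_0$. Then $G=G^0$ on $[S_0,S_k]$ and $G'=G^0$ on $[S_0,S_k']$. Hence the leaders $i\le k-1$ and their starting times are the same in both realisations.

Put $z_i=S_i-S_i'$ for $i\ne0$, and $z_0=U_0-U_0'$. Then $z_i=V_i-V_i'$ for $0\le i\le mk$, and $z_i=0$ for all $i<k$ other than $i=0$. Let

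$$B_n=\{nk+1,\dots,(n+1)k\}.$$

Write $O_n$ for the oscillation (maximum minus minimum) of $z$ on $B_n$, and $W_n$ for its oscillation on $B_{n-1}\cup B_n$. Note that $O_n\le2(c_0+1)$ for $0\le n\le m$.

Lemma B.1 states the following. If

$$\Big|z_i-\sum_{j=i}^{i+k-1}\frac{\delta_j}{\alpha_i}z_{j+1}\Big|\le r\qquad\text{for all }i\in B_{n-1},\tag{3.7}$$

then

$$O_{n-1}\le\tfrac89O_n+12r,\qquad W_n\le O_n+12r.\tag{3.8}$$

*Step 1: the two realisations are close.* Each generation changes $x_j-x_j'$ by at most $2\varepsilon$. So $x_j-x_j'=O(m\varepsilon)$ for $j\le(m+1)k$. Replacing $x'$ by $x$ in the first sum of (3.4) for the second realisation therefore costs $O(m\varepsilon)$.

Subtracting the two versions of (3.4) gives (3.7) with $r=O(m\varepsilon)$ for $1\le n\le m$. Iterating (3.8) backwards from $n=m$, we find $O_0=O(m\varepsilon)$ and $W_n=O(m\varepsilon)$ for $1\le n\le m/2+1$. Since $k\ge2$, we have $O_0=|z_k|$. Also $|z_0|\le\varepsilon$ by (R3). Thus

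$$z_{i+k}-z_i=O(m\varepsilon)=o(\theta),\qquad 0\le i\le mk/2 .$$

*Step 2: the leaders have the same slopes.* Let $0\le i\le mk/2$. Let $(u,a)$ and $(u',a')$ be the points of $\omega_i$ that give leader $i+k$ in the two realisations.

By (3.5) and (3.6), $a(s-u)=\chi_i(s)+O(\rho)$ on the interval of length $\theta/5$ that starts at $S_{i+k}-V_i$. The same holds in the second realisation. By Step 1 the two intervals overlap in length at least $\theta/10$. Hence $|a-a'|+|u-u'|=O(\rho/\theta)$. By (R3) the two points coincide, and so $x_{i+k}=x_{i+k}'$.

*Step 3: a linear equation with very small error.* Put $\Delta_i=c_i-c_i'$. From (3.5) and Step 2,

$$\Delta_{i+k}-\Delta_i=\alpha_iz_i+O(\rho),\qquad 0\le i\le mk/2.\tag{3.9}$$

For $j=i+k$, evaluate (3.6) at $t=S_{j+1}$, where $G(t)=x_{j+1}t-c_{j+1}$. Subtracting the same identity for the second realisation gives

$$x_{j+1}z_{j+1}-\Delta_{j+1}=x_iz_{j+1}-\Delta_i+\bar a\,(z_{j+1}-z_i)+O(\rho).$$

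Here $\bar a\in[1-\varepsilon,1+\varepsilon]$ is the slope of a chord of $\chi_i$. Together with (3.9), and with $\beta_j=\bar a-\alpha_i$, this becomes

$$\Delta_{j+1}-\Delta_j=\delta_jz_{j+1}+\beta_j(z_{j-k}-z_{j+1})+O(\rho),\qquad |\beta_j|\le2\varepsilon.\tag{3.10}$$

Equation (3.10) also holds for $0\le j\le k-1$. For $j<k-1$ all its terms vanish. For $j=k-1$ it holds because the slope of $G^0$ between $S_k$ and $S_k'$ lies in $[x_{k-1},x_{k-1}+2\varepsilon]$.

Sum (3.10) over $j=i,\dots,i+k-1$ and compare with (3.9). Since $|\beta_j|\le(4C_1\varepsilon/\theta)\,\delta_j$ and $k\rho\ll\varepsilon^{30}$, we obtain (3.7) for $1\le n\le m/2$ with

$$r=\zeta\,(W_{n-1}+W_n)+\varepsilon^{30},\qquad \zeta=O(\varepsilon/\theta)=o(1).\tag{3.11}$$

For $i=0$ the same summation gives $\alpha_0z_0=(\delta_{k-1}-\beta_{k-1})z_k+O(\varepsilon^{30})$.

*Step 4: exponential growth.* Suppose that $|z_0|>\varepsilon^{10}$. The equation for $i=0$ gives $|z_k|\ge|z_0|/2$. Hence $O_0\ge\varepsilon^{11}$ and $W_0\le3O_0$.

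Assume inductively that $O_{n-1}\ge\varepsilon^{11}$ and $W_{n-1}\le3O_{n-1}$. Then (3.8) and (3.11) give

$$O_{n-1}\le\tfrac89O_n+o(1)(O_{n-1}+W_n),\qquad W_n\le O_n+o(1)(O_{n-1}+W_n),$$

uniformly in $n$. For small $\varepsilon$ these imply $O_n\ge1.1\,O_{n-1}$ and $W_n\le3O_n$. So $O_n\ge1.1^n\varepsilon^{11}$ for all $n\le m/2$. This contradicts $O_n\le2(c_0+1)$. ∎

### 3.5. Completion of the proof of Proposition 3.1

Fix a block. Whether a resident is eldest is known at its starting time, so we can define stopping times as follows.

Let $\hat S_0$ be the first start of an eldest resident after the beginning of the block. Given $\hat S_n$, let $\hat V_n$ be the next birth time, and define $\hat U_n$ and $\hat\omega_n$ as in Section 3.4. Let $\hat S_{n+1}$ be the first start of an eldest resident after $\hat V_n+\theta/10$. To keep these times finite, cap each wait for an eldest resident at $2c_0$. If the block is calm, the hatted variables agree with those of Section 3.4 for $n\le mk$.

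By the strong Markov property of the Poisson process, all the $\hat U_n$ and $\hat\omega_n$ are independent of each other and of $\mathcal H_{\hat S_0}$. The variable $\hat U_0$ has a density bounded by $\Lambda$.

Condition on the system up to time $\hat S_0$, on all $\hat\omega_n$, and on all $\hat U_n$ with $n\ge1$. By Lemma 3.5, the values of $\hat U_0$ that are compatible with a calm block with $k\ge2$ lie in an interval of length $\varepsilon^{10}$. Hence

$$\mathbb P(\text{the block is calm and }k\ge2)\le\Lambda\varepsilon^{10}.$$

Each defect is within distance $3c_0$ of at most two blocks. By Lemma 3.4, the expected fraction of blocks that are not calm is $O(m\varepsilon^{0.15}+\varepsilon^4)$. Calm blocks with $k=1$ are synchronised. ∎

## 4. Speed of adaptation in the PIT: proof of Theorem 2.1

### 4.1. Forgetting the initial state

The following deterministic lemma is used for both models. For a nondecreasing function $\Phi$ on an interval $[0,T']$, put

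$$J(s,f)=\int_s^{T'}(f-\Phi(t))^+\,dt,$$

with $J(s,f)=0$ for $s\ge T'$. If $\Phi$ is the population fitness, this is the greatest height that a clone of fitness $f$ can gain after time $s$.

**Lemma 4.1.** *Let $0<\tau\le\sigma^2$, and suppose that*

$$J\big(s+3\sigma,\ \Phi(s)+1-\tau\big)\le1\qquad\text{for all }s\in[0,T'].\tag{4.1}$$

*(a) $\Phi(s+3)\ge\Phi(s)+\frac12$ for $s\le T'-3$.*

*(b) If $0\le\alpha\le1-\tau$, then $J(s,\Phi(s)+\alpha)\le\alpha(1+3\sigma+2\tau)$.*

*(c) Let $J(t,p)\le\tau^2$ and $f=p+a$ with $0<a\le2$. Then $\int_t^{t'}(f-\Phi)\le-1$ for $t+c_0\le t'\le T'$. If moreover $a<1-4\sigma$, then $J(t,f)\le1-\sigma/2$.*

*Proof.* (a) Otherwise the left side of (4.1) would be at least $(3-3\sigma)(\frac12-\tau)>1$.

(b) The function $\alpha\mapsto J(s+3\sigma,\Phi(s)+\alpha)$ is convex, vanishes at $0$, and is at most $1$ at $1-\tau$. The interval $[s,s+3\sigma]$ contributes at most $3\sigma\alpha$.

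(c) We may assume that $t+\tau\le T'$. Then $J(t,p)\le\tau^2$ forces $p\le\Phi(t+\tau)+\tau$. By (a), $\Phi\ge f+1$ from time $t+22$ on, while $\int_t^{t+22}(f-\Phi)\le45$. This gives the first claim. If $a<1-4\sigma$, then (b) gives

$$J(t,f)\le3\tau+(a+\tau)(1+3\sigma+2\tau)\le1-\sigma/2.\qquad∎$$

### 4.2. Completion of the proof

Let $w=\bar v(\lambda)/b^2$ be the rescaled speed.

*Upper bound.* A mutation of effect $a$ needs time at least $1/a$ to become resident, and it has no child before then. So along the ancestry of the resident at time $t$, the non-exceptional effects sum to at most $(1+\varepsilon)^2t$. Hence $F(t)\le(1+\varepsilon)^2t+\Sigma_>(t)$, and (2.1) gives $w\le1+O(\varepsilon)$.

*Lower bound.* Consider a window $[nT,(n+1)T]$ and shift its origin to $0$. By (2.1), outside an event of probability $O(\sigma^{17})$, the window contains no exceptional contender, and each of its subintervals of length $\sigma$ contains a contender with effect at least 1. No trajectory exceeds height 1, so (4.1) holds with $\Phi=F$, $T'=T$ and $\tau=\sigma^2$.

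A line born before the window that has positive height at time $0$ satisfies $J(0,f)\le1$. Its slope is thus at most $F(1)+1$, and by Lemma 4.1(a) it is not resident after time 10. Older lines of height zero never return. By Lemma 4.1(c), among the lines born in the window only candidates become resident, and only within time $c_0$ of their birth.

The candidate contenders therefore form a system as in Section 3, with $G=\Gamma$ on $[c_0,T]$ and $\mathbb P(\mathcal R^c)\le\varepsilon^4$. Over a synchronised block, $F$ increases by at least $1-O(\varepsilon^{0.02})$ times the length of the block. By Proposition 3.1,

$$\mathbb E\big[F((n+1)T)-F(nT)\big]\ge\big(1-O(\varepsilon^{0.02})\big)T\qquad\text{for every }n.$$

Since $F\le\Sigma$, the convergence $F(t)/t\to w$ also holds in $L^1$. So $w\ge1-O(\varepsilon^{0.02})$. As $b\sim b_\lambda$, this proves Theorem 2.1.

Let $t$ lie in a synchronised block, at distance more than $K+3c_0$ from its ends and more than $2\varepsilon$ from every $S_i$. Then (3.1) gives $D_K(F,t)=O_K(\varepsilon)$. By Proposition 3.1, the expected fraction of such times tends to 1, uniformly over windows. This proves Theorem 2.3 for the PIT. ∎

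## 5. Speed of adaptation in the Moran model: proof of Theorem 2.2

Put

$$L=\log N,\qquad q=1/b,\qquad \kappa=L^{-1/2},\qquad \tau=L^{-1/5},\qquad T'=T+c_0+1 .$$

The assumptions and Lemma 2.5 give $\sigma\ge L^{-1/1000}$ and $\lambda\le\exp(L^{1/4})$. The number $q$ is bounded, and constants may now depend on $\gamma$. In rescaled units, $i$ replaces $j$ at rate $\frac LN(q+(x_i-x_j)^+)$.

Write $\overline F$, $\mathrm{Var}$, $x_{\max}$ and $D$ for the mean, variance, maximum and range of the fitnesses. Let $w=v_NL/b^2$ be the rescaled speed.

We first bound $w$ from above. We then show that the stationary model forgets its initial state within time $c_0$, and afterwards is described by a system of lines as in Section 3.

### 5.1. Stationarity and the mean fitness

**Lemma 5.1.** *The process of fitness differences converges in total variation to a unique stationary law, and $\overline F(t)/t\to w$ almost surely. In stationarity,*

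$$\mathbb E[\overline F(t)-\overline F(0)]=\mathbb E[x_{\max}(t)-x_{\max}(0)]=wt .$$

*Moreover $\overline F=\Phi+M$, where $\Phi$ is adapted and nondecreasing, and $M$ is a martingale with $M(0)=0$ and*

$$\mathbb P\Big(\sup_{t\le T'}|M(t)|>N^{-1/10}\Big)\le N^{-1/10}.$$

*Proof.* Split the replacements into neutral ones, of rate $Lq/N$, and selective ones. Suppose that in a unit of time there is no mutation, that all neutral replacements come from one fittest individual, and that they reach everyone else. Then the population becomes homogeneous. For fixed $N$ this event has positive probability, independent of the state.

So the differences regenerate with exponential tails. The range is at most the sum of the effects since the last regeneration, and thus has all moments. The first two assertions follow from renewal theory. Since $x_{\max}$ increases only at mutations, $w\le C\lambda$.

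The replacements give $\overline F$ the drift $LN^{-2}\sum_{i,j}((x_i-x_j)^+)^2=L\,\mathrm{Var}$. We therefore take

$$\Phi(t)=\overline F(0)+L\int_0^t\mathrm{Var}(r)\,dr+\Sigma(t)/N .$$

Then $L\,\mathbb E[\mathrm{Var}]\le w$, and $d\langle M\rangle\le\frac{2L}N(q+D)\,\mathrm{Var}\,dt$. Also $\sup_{t\le T'}D(t)\le2\sqrt{N\,\mathrm{Var}(0)}+\Sigma(T')$.

Lenglart's inequality $\mathbb E\sup|M|\le3\,\mathbb E\langle M\rangle^{1/2}$ and the Cauchy–Schwarz inequality give $\mathbb E\sup_{t\le T'}|M|\le N^{-1/4+o(1)}$. Markov's inequality completes the proof. ∎

From now on the process is stationary, with filtration $(\mathcal F_t)$, and $J$ is defined from this $\Phi$. All statements are made on the event $\sup_{t\le T'}|M|\le N^{-1/10}$, and all martingales are stopped when it fails. Replacing $\overline F$ by $\Phi$ in an expression $N^{\int(f-\overline F)}$ then costs a factor $1+o(1)$.

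### 5.2. Martingale estimates

The *clone* of a mutation consists of the mutant and those of its descendants that carry no further mutation. We use Ville's inequality: a nonnegative supermartingale ever exceeds $z$ times its initial value with probability at most $1/z$.

**Lemma 5.2.** *Let $s$ be a stopping time and let $f$ be $\mathcal F_s$-measurable. Let $Y(t)$ be the number of individuals with fitness at least $f$. Each statement below fails with at most the conditional probability given in brackets.*

*(a) $[CN^{-\kappa}]$ For all $t\in[s,T']$ we have $N-Y(t)\le N^{1+\kappa+\int_s^t(f-\Phi)}$. A clone of fitness $f$ founded at time $s$ has size at most $N^{\kappa+\int_s^t(f-\Phi)}$ at all such times.*

*(b) $[N^{-\kappa}]$ If $Y(s)\ge N^{1-\kappa}$, then $J(s,f)\le3\kappa$.*

*(c) $[CL^{-1/2}]$ If $Y\ge1$ and $\Phi\le f-\frac14$ throughout $[s,s+\kappa]$, then $J(s+\kappa,f)\le1$.*

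*(d) $[C\sigma^{20}]$ If $f=\Phi(s)+1-\tau$ and $\Phi(s+\sigma)\le\Phi(s)+\frac12$, then $J(s+\sigma,f)\le1$.*

*Proof.* Under replacements, the size of an inherited class of individuals has drift $L\sum(x_i-\overline F)$, the sum running over its members. Mutations only remove individuals from the two classes in (a). So their sizes, multiplied by $N^{-\int_s^t(f-\overline F)}$, are supermartingales. This proves (a).

The process $Y$ decreases only through neutral replacements, at rate at most $LqY$. Its drift under replacements is nonnegative and at least $LY(f-\overline F)$. Mutations can only increase it. Let $K=1+16q$ and $\varphi(y)=1/(K+y)$. For $Y\ge1$, the generator $\mathcal A$ then satisfies

$$\frac{\mathcal A\varphi(Y)}{\varphi(Y)}\le-\frac{LY}{K+Y+1}\Big((f-\overline F)^+-\frac{2q}{K+Y-1}\Big).\tag{5.1}$$

While $Y\ge L^2$, the right side is at most $-L(1-CL^{-2})(f-\overline F)^++C/L$.

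Let $Y(s)=y$ and $1\le z\le yL^{-9/4}$. Apply Ville's inequality to the resulting supermartingale, stopped when $Y<L^2$. Outside an event of probability $1/z$, it shows that $Y$ stays above $L^2$. Since $Y\le N$, it also shows that

$$J(s,f)\le(1+CL^{-2})\,\frac{\log(CzN/y)}{L}.\tag{5.2}$$

The choice $z=N^\kappa$ gives (b).

While $Y\ge1$ and $\Phi\le f-\frac14$, the right side of (5.1) is at most $-cL$, for a constant $c>0$. So in the situation of (c), outside an event of probability $L^{-1/2}$,

$$\varphi(Y(s+\kappa))\le L^{1/2}e^{-c\sqrt L},$$

and hence $Y(s+\kappa)\ge L^3$. Now (5.2), applied at time $s+\kappa$ with $z=L^{1/2}$, gives (c).

For (d), apply (a) to the threshold $\Phi(s)-\tau$. Since $\tau^2\gg\kappa$, from time $s+\tau$ on at least half of the population has fitness at least $\Phi(s)-\tau$. By (2.1), while $Y=0$ mutations then raise $Y$ at rate at least $\frac12\sigma^{-1.001}$.

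So $\mathcal A\varphi(Y)\le-c\sigma^{-1.001}\varphi(Y)$ for every value of $Y$, from time $s+\tau$ on and as long as $\Phi\le f-\frac14$. Ville's inequality at level $\sigma^{-20}$ gives $\varphi(Y)<\varphi(0)$, that is $Y\ge1$, throughout $[s+\sigma/2,s+\sigma]$. Finally apply (c) at time $s+\sigma-\kappa$. ∎

### 5.3. The upper bound

For a mutation $i$ at time $T_i\in[0,T']$, let $a_i$ be its effect, $p_i$ the fitness of the mutating individual, and $f_i=p_i+a_i$. Let $X_i$ be the size of its clone, and put

$$h_i(t)=\int_{T_i}^t(f_i-\Phi).$$

Outside an event of probability $N^{-\kappa/8}$, the following statements hold.

1. There are at most $N^{\kappa/4}$ mutations.
2. $X_i(t)\le N^{\kappa+h_i(t)}$ for all $i$ and all $t\in[T_i,T']$.
3. $J(T_i,p_i)\le3\kappa$ for all $i$.
4. No mutation occurs in a mutant clone of size less than $N^{1-2\kappa}$.

Statement 1 follows from Markov's inequality, and statement 2 from Lemma 5.2(a). The mutating individual is uniform. So, except with probability $N^{-\kappa}$, at least $N^{1-\kappa}$ individuals are as fit as it is or fitter, and Lemma 5.2(b) gives statement 3. The clones in statement 4 contain at most $N^{1-\kappa}$ individuals in total, so each mutation hits them with probability at most $N^{-\kappa}$.

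Statement 3 implies

$$h_i(t)\le3\kappa+a_i(t-T_i).\tag{5.3}$$

By statements 2 and 4, no further mutation occurs in clone $i$ before time $T_i+(1-6\kappa)/a_i$. Summing the effects along a lineage gives

$$x_{\max}(T')-x_{\max}(0)\le\frac{(1+\varepsilon)^2}{1-6\kappa}\,T'+2+\Sigma_>(T').$$

On the excluded event the left side is at most $\Sigma(T')$. By the Cauchy–Schwarz inequality, that event contributes at most $C\lambda T'N^{-\kappa/16}=o(1)$ to the expectation. Lemma 5.1 now gives

$$w\le1+O(\varepsilon).\tag{5.4}$$

### 5.4. Reduction to a system of lines

Each event excluded in this subsection has probability $O(\varepsilon^5)$. We assume statements 1–4. We also assume that no mutation is exceptional, that any two candidates are more than $\varepsilon^{15}$ apart, and, using (5.4), that $\Phi(T')-\Phi(0)\le\sigma^{-10}$.

*Step 1: condition (4.1) holds.* Apply Lemma 5.2(d) at all multiples of $\sigma$. Given $s$, let $s_1$ be the next multiple of $\sigma$, and let $s_2=s_1+\sigma$.

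If $\Phi$ increases by at most $\frac12$ on $[s_1,s_2]$ or on $[s_2,s_2+\sigma]$, then (d) and the monotonicity of $J$ give (4.1) at $s$. Otherwise $\Phi(s+3\sigma)\ge\Phi(s)+1$, and (4.1) is trivial. Since $3\kappa\le\tau^2$, Lemma 4.1(c) now applies to every mutation.

*Step 2: the initial types disappear.* Apply Lemma 5.2(c) at time $0$ to the thresholds $\Phi(0)+j/4$ with $1\le j\le5\sigma^{-10}$. One of them, say $f$, lies in $[\Phi(6)+\frac14,\Phi(6)+\frac12]$ and hence has $J(\kappa,f)>1$. So at some time in $[0,\kappa]$ no individual has fitness at least $f$.

After time $\kappa$, all unmutated descendants of the initial population therefore have fitness less than $\Phi(6)+\frac12$. By Lemma 4.1(a) this is at most $\Phi(15)-1$. By Lemma 5.2(a), no individual with fitness less than $\Phi(15)-1$ is alive after time 17.

So after time 17 the population consists of mutant clones. Up to time $T'-\frac12$ their fitnesses are at most $\Phi(T')+3$, by statement 3. Hence $D\le\sigma^{-11}$ on $[17,T'-\frac12]$.

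*Step 3: the mean fitness follows the lines.* Call a candidate *successful* if its clone is alive at time $T_i+\kappa$. Put

$$\Gamma(t)=\int_0^t\Phi,\qquad \ell_i(t)=\Gamma(T_i)-1+f_i(t-T_i).$$

Then $h_i=1+\ell_i-\Gamma$. Let $G(t)$ be the maximum of the lines of the successful candidates born by time $t$, and let $F$ be its slope.

Let $i$ be successful. If $\Phi(T_i+\kappa)\le f_i-\frac14$, then $J(T_i+\kappa,f_i)\le1$ by Lemma 5.2(c). Otherwise the same bound follows from Lemma 4.1(b). Together with (5.3), this gives $h_i\le1+\tau$.

Conversely, at any time $t\ge c_0$ some clone has size at least $N^{1-\kappa/4}$, and so has $h_i(t)\ge1-2\kappa$. By Lemma 4.1(c) and (5.3), it is a successful candidate. Therefore

$$|G-\Gamma|\le\tau\qquad\text{on }[c_0,T'].\tag{5.5}$$

By Lemma 4.1(c) again, the line attaining $G(t)$ was born in $[t-c_0,t]$.

*Step 4: candidates are born in an almost homogeneous population.* Let $\mathcal U$ be the set of times $t\le T'$ for which two candidates $i,j$ born before $t$ satisfy

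$$|f_i-f_j|\ge\sqrt\tau\qquad\text{and}\qquad|\ell_i(t)-\ell_j(t)|\le3\tau .$$

This set is predictable, and its expected measure is $O(\Lambda^2T^2\sqrt\tau)$. The expected number of candidates born in $\mathcal U$ is thus $O(\Lambda^3T^2\sqrt\tau)=O(\varepsilon^{10})$. We assume that there are none.

Let $t\in[c_0,T'-1]\setminus\mathcal U$. We claim that only one successful candidate has $h_i(t)\ge1-2\tau$. Suppose that there are two, with $T_i<T_j$. Then $|\ell_i(t)-\ell_j(t)|\le3\tau$, and so $|f_i-f_j|<\sqrt\tau$. By Lemma 4.1(b), $f_j>\Phi(T_j)+\frac14$. Hence $f_i-\Phi\ge\frac15$ on $[T_i,T_j]$, and

$$\ell_i(t)-\ell_j(t)\ge\tfrac15\varepsilon^{15}-c_0\sqrt\tau>3\tau,$$

a contradiction. The unique such candidate is the resident of $G$.

By statement 3, each $h_j$ increases by at most $5\kappa$ on $[t,t+\kappa]$. So every other clone has size less than $N^{1-\tau}$ on this interval. Statement 1 and the bound on $D$ give

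$$\frac1N\sum_j|x_j-F(t)|\le N^{-\tau/2}\qquad\text{throughout }[t,t+\kappa].\tag{5.6}$$

By statement 4, a candidate born at time $t$ arises in the resident clone. Hence

$$f_i=F(T_i)+a_i\qquad\text{for all candidates born in }[c_0,T'-1].\tag{5.7}$$

*Step 5: success is decided by independent marks.* For a candidate $i$ born after $c_0$, let $\zeta_i$ be the first of the following times: $T_i+\kappa$, the birth of the next candidate, and the first time from $T_i$ on at which $\frac1N\sum_j|x_j-p_i|>N^{-\tau/2}$. By Step 4, $\zeta_i=T_i+\kappa$ for all candidates born in $[c_0,T'-1]$.

Before $\zeta_i$, each member of clone $i$ gives birth at rate $L(q+a_i)$ and is removed at rate $Lq$, up to errors $O(LN^{-\tau/2})$. On an extension of the probability space, represent the replacements that change $X_i$ during $[T_i,\zeta_i)$ by thinning two Poisson random measures attached to $i$. These intervals are disjoint. So the measures can be taken independent for different $i$, and independent of the mutation process.

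Thinning the same measures at the exact rates gives a birth–death process $Z_i$ with $Z_i(0)=1$. Since $\mathbb E Z_i(t)\le N^{2t}$, the processes $Z_i$ and $X_i(T_i+\cdot)$ separate before $\zeta_i$ with probability $O(LN^{2\kappa-\tau/2})$.

Let $B_i$ be the indicator that $Z_i$ survives forever. Given $a_i$, it equals 1 with probability

$$\frac{a_i}{q+a_i}=\frac{ba_i}{1+ba_i}.$$

It differs from $\mathbf 1\{Z_i(\kappa)>0\}$ with probability at most $e^{-La_i\kappa}$. We may therefore assume that a candidate born in $[c_0,T'-1]$ is successful exactly when $B_i=1$.

### 5.5. Completion of the proof

Let $\mathcal H_t$ be generated by $\mathcal F_t$ and the marks $B_i$ with $T_i\le t$. The candidates born after $c_0$ with $B_i=1$ form an $(\mathcal H_t)$-Poisson process. Its intensity is given by $\nu^*$ restricted to $[1-4\sigma,1+\varepsilon]$, and its lines are adapted.

After shifting time by $c_0$, these lines form a system as in Section 3. By Step 3, their maximum agrees with $G$ from the original time $2c_0$ on, and (R2) holds. Property (R1) follows from (5.5), (5.7) and $\tau\le\rho$. Thus $\mathbb P(\mathcal R^c)\le\varepsilon^4$, and Proposition 3.1 applies.

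The functions $G$ and $\Gamma$ are convex and $2\tau\le\varepsilon^2$. So within the blocks, (5.5) gives

$$F(t-\varepsilon)-\varepsilon\le\Phi(t)\le F(t+\varepsilon)+\varepsilon .$$

Hence $\Phi$ follows the staircase (3.1) in every synchronised block, except within distance $\varepsilon$ of the steps. Since $\Phi$ is nondecreasing,

$$wT'=\mathbb E[\Phi(T')-\Phi(0)]\ge\big(1-O(\varepsilon^{0.02})\big)T'.$$

Together with (5.4) and $b\sim b_{\lambda_N}$, this proves Theorem 2.2.

As in Section 4.2, the average of $\mathbb P(D_K(\overline F,t)>\delta)$ over $t\in[0,T']$ tends to $0$. In stationarity this probability does not depend on $t$. The convergence to stationarity in Lemma 5.1 then gives Theorem 2.3 for the Moran model. ∎

## 6. Heuristics for the speed of adaptation

In rescaled units, the two predictions of [10, Section 6.2] are

$$\frac{\bar v_{\rm GL}}{b^2}=\int a\,e^{-\nu^*((a,\infty))/a}\,\nu^*(da),$$

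$$\frac{\bar v_{\rm rGL}}{b^2}=\int a\,e^{-\nu^*((a,\infty))/a}\exp\Big(-\int_{[a,\infty)}\frac{\nu^*(dx)}x\Big)\,\nu^*(da).$$

The first discards a contender if a larger one is born during its sweep. The second also discards it if it is born during the sweep of a contender that is at least as large.

*Proof of Corollary 2.4.* Exceptional effects contribute at most $\sigma^{20}$ to either integral. In the remaining part, substitute $z=\nu^*((a,\infty))$. This maps $\nu^*$ to Lebesgue measure, because $\gamma$ has no atoms.

By (2.1), for each fixed $z>0$ the corresponding $a$ tends to 1, and $\int_{[a,\infty)}\nu^*(dx)/x$ tends to $z$. Both integrands are at most $2e^{-z/2}$. So the two integrals converge to $\int_0^\infty e^{-z}dz=1$ and $\int_0^\infty e^{-2z}dz=\frac12$. Theorem 2.1 completes the proof. ∎

The simulations in [10], made at moderate mutation rates, favour the refined heuristic. Corollary 2.4 shows that the ranking is reversed under strong interference. The refinement treats a successful mutation as born at a typical time, when an earlier sweep may well be under way. In the synchronised population, successful mutations are born just after a sweep has ended.

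## 7. Possible extensions

Three cases are not covered by these results.

- **Fixed $\lambda$.** We obtain no formula for the speed when $\lambda$ stays bounded.
- **Regularly varying tails.** The relevant effects then do not concentrate, and Lemma 2.5 fails.
- **Higher mutation rates.** Theorem 2.2 requires the errors of the logarithmic approximation to be much smaller than the spread $\sigma$ of the relevant effects. This excludes $\mu_N=N^\beta$ with $\beta>0$, the regime of [4]. We expect synchronisation there too, but a proof would have to treat demographic and mutational noise on the same scale.

## Appendix A. Proof of Lemma 2.5

Assume (W). For $\sigma=2^{-n}$ put $b=a_+/(1+\sigma)$, and take the largest $n$ for which the first inequality in (2.1) holds. Such an $n$ exists for large $\lambda$, and it tends to infinity. The inequality fails for $n+1$. A bounded number of applications of (W) therefore gives $\nu([1-4\sigma,\infty))\le C\sigma^{-1.001}$. There are no effects above $1+\sigma$.

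Assume (G), and let $H(a)=\exp(-\int_{a_0}^adx/e(x))$. Since $e'\to0$ and $H\to0$, we have $e(a)/a\to0$ and $H(a-4e(a))/H(a)\to e^4$. Let $b<a_+$ be the largest solution of

$$\frac{\lambda H(b)}{b}=\Big(\frac b{e(b)}\Big)^{1.0015},$$

and put $\sigma=e(b)/b$. The solution exists for large $\lambda$ by continuity, and it tends to $a_+$. Both $\nu^*([1,\infty))$ and $\nu([1-4\sigma,\infty))$ are then of order $\sigma^{-1.0015}$.

With $K=10^5$ and $\lambda$ large, $e(b+x)\le e(b)+x/K$ for $0\le x<a_+-b$. Hence

$$\nu([1+x\sigma,\infty))\le C\sigma^{-1.0015}(1+x/K)^{-K},\qquad x\ge0.$$

Using this for $x\ge\varepsilon/\sigma=\sigma^{-0.001}$ gives the third inequality in (2.1).

In both cases the first and third inequalities in (2.1) give $b\le b_\lambda\le(1+2\varepsilon)b$. The first also gives $1/\sigma\le C\lambda$ and $|\log\bar\gamma(b)|\le\log\lambda+C$. Under (G+), the latter implies $1/\sigma\le C(\log\lambda)^2$. ∎

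## Appendix B. An averaging lemma

**Lemma B.1.** *Let $(x_i)$ be increasing, let $\delta_j=x_{j+1}-x_j$, and suppose that $\alpha_i=x_{i+k}-x_i\in[0.99,1.01]$. Then (3.7) implies (3.8).*

*Proof.* The proof is a Doeblin argument. Consider the Markov chain that moves from $i$ as follows: choose $\xi$ uniformly in $(x_i,x_{i+k}]$, and jump to the smallest $l$ with $x_l\ge\xi$. Its transition probabilities are the weights in (3.7). Started in $B_{n-1}$, it stays there until it enters $B_n$.

Put $x^*=x_{nk}$, and call $i\in B_{n-1}$ *high* if $x_i\ge x^*-\frac12$. From a high state, $\xi$ falls in $(x^*,x^*+\frac25]$ with probability at least $\frac13$. Given this, the chain enters $B_n$ with a law $\pi$ that does not depend on $i$. From any other state in $B_{n-1}$, $\xi$ falls in $(x^*-\frac12,x^*]$ with probability at least $\frac13$, and the next state is then high.

Hence, from every $i\in B_{n-1}$, the entrance law $\pi_i$ on $B_n$ dominates $\pi/9$, and the expected number of steps until entrance is at most 6. By (3.7),

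$$\Big|z_i-\sum_{l\in B_n}\pi_i(l)z_l\Big|\le6r .$$

Both inequalities in (3.8) follow. ∎
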